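\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}

\renewcommand{\P}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\eps}{{\varepsilon}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\eqd}{\stackrel{\mathcal D}{=}}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}[lemm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Second class particles from arbitrary initial configurations]{The speed of second class particles in the asymmetric exclusion process from an arbitrary initial configuration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the almost sure ballistic behavior of a second class particle in the nearest neighbor asymmetric exclusion process, for every asymmetry and every initial configuration. Either the particle has a limiting speed, whose law is given by a queue, or it follows an explicit deterministic trajectory, which may have no speed. Both statements come from one estimate: the particle stays close to a generalized characteristic of the Burgers equation, uniformly in the initial configuration and with the optimal exponent. We also find the joint law of the speeds in the multiclass process started from any ordering of the particles.
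\end{abstract}

\maketitle

\section{Introduction}

On large scales the density of the asymmetric simple exclusion process (ASEP) solves the Burgers equation, and a second class particle is the microscopic counterpart of a characteristic. Ferrari \cite{Fe}, Rezakhanlou \cite{Re} and Sepp\"al\"ainen \cite{Se} made this precise when the macroscopic profile singles out one characteristic or one shock. In a rarefaction fan many characteristics are available, and the choice depends on microscopic details. For the totally asymmetric process (TASEP) with two-sided Bernoulli data, Ferrari and Kipnis \cite{FeKi} found that the speed is uniformly distributed. Almost sure convergence was proved in \cite{MoGu,FePi}, and in \cite{FeMaPi} for all configurations with asymptotic densities. Cator and Pimentel \cite{CaPi} then used Busemann functions to compute the law of the speed in TASEP whenever the upper density to the right of the origin is smaller than the lower density to the left.

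If particles jump in both directions, last-passage percolation is no longer available. The uniform law was extended to ASEP in \cite{FeGoMa}, and Borodin and Bufetov \cite{BoBu} found the limit law for finite perturbations of the step. Aggarwal, Corwin and Ghosal \cite{AgCoGh} proved almost sure convergence for the step, and thereby constructed the ASEP version of the speed process of Amir, Angel and Valk\'o \cite{AmAnVa}. The work closest to ours is that of Bufetov and Dordzhiev \cite{BuDo}. They discovered a duality for ASEP, derived from it an exact formula for the law of the second class particle at a fixed time, and proved convergence in distribution of the speed when both one-sided densities exist and the left one is strictly larger.

In this paper we make no assumption on the initial configuration, and we obtain almost sure limits. We give a necessary and sufficient condition for a speed to exist, and another for it to be random. When it is random we show that its law is analytic inside the fan, we decide when the edges carry atoms, and we prove that the distance between the particle and its limiting ray has exponent exactly $2/3$. Finally, we describe the joint law of the speeds when every particle has its own class and the classes are placed in an arbitrary order.

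The idea is the following. Solve the Burgers equation with the microscopic configuration itself as initial datum, without rescaling. The duality of \cite{BuDo} shows that at time $s$ the height function is within about $s^{1/3}$ of this solution. It also shows that the position of the particle at a later time is decided by comparing two maxima, one on each side of its position at time $s$. An error of size $s^{1/3}$ in these maxima moves the point where they balance by at most about $s^{2/3}$. So between times $s$ and $2s$ the particle follows a characteristic up to an error $s^{-1/3}$ in its speed. Characteristics separate at most linearly in time, and hence these errors add up over dyadic scales without being amplified. Summing errors along a growing sequence of times is also the scheme of \cite{MoGu,AgCoGh}; here it requires no information on the shape of the profile. What remains is a deterministic question about characteristics.

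\medskip
\paragraph{\bf Overview} Section \ref{results} contains the statements and Section \ref{proofs} their proofs. In Section \ref{examples} we treat some particular configurations and the atoms at the edges of the fan.

\section{Main Results}\label{results}

Throughout, $q\in[0,1)$ is fixed and $\gamma:=1-q$. We use the conventions $0^0=1$ and $q^\infty=0$.

\subsection{The speed of a second class particle}
Each bond $(x,x+1)$ of $\ZZ$ carries two independent Poisson clocks, of rates $1$ and $q$. When the first rings, a particle at $x$ jumps to $x+1$ if that site is empty. When the second rings, a particle at $x+1$ jumps to $x$ if that site is empty. Let $\eta\in\{0,1\}^\ZZ$ with $\eta(0)=1$. Run, with the same clocks, the process started from $\eta$ and the one in which the particle at the origin has been removed. At time $t$ they differ at a single site $X_t$, the position of the second class particle.

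The height function $h$ of $\eta$ is defined by $h(0)=0$, $h(y)-h(y-1)=\eta(y)$ and linear interpolation. Set
\[
p:=\limsup_{y\to+\infty}\frac{h(y)}{y},\qquad p':=\liminf_{y\to-\infty}\frac{h(y)}{y}.
\]
The rarefaction condition of \cite{CaPi} is $p<p'$.

The law of the speed involves a queue of the kind introduced by Martin \cite{Ma}. Let $\xi$ be a second configuration, and let $(K_y)_{y\in\ZZ}$ be independent marks with $\P(K_y\geq k)=q^k$ for $k\geq0$. Call $y$ an \emph{arrival} if $(\eta(y),\xi(y))=(0,1)$ and a \emph{service} if $(\eta(y),\xi(y))=(1,0)$. The queue length evolves by
\[
Q(y)=\begin{cases}
Q(y-1)+1&\text{if $y$ is an arrival},\\
Q(y-1)-1&\text{if $y$ is a service and }K_y<Q(y-1),\\
Q(y-1)&\text{otherwise}.
\end{cases}
\]
A service with $K_y\geq Q(y-1)$ is \emph{unused}. The queue is started empty at a site that is then sent to $-\infty$, and $Q$ is the increasing limit. Let $N_z$ be the number of unused services strictly to the right of $z$, and put
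\[
W_z:=\one\{z\text{ is not an unused service}\}\,q^{N_z}.
\]
For $0\leq\rho<p'$ and $\xi$ i.i.d. Bernoulli of parameter $\rho$, the queue is finite (see Section \ref{sec:law}), and we define
\[
\Phi(\rho):=\E W_0 .
\]
For $q=0$ this is the probability that the walk with increments $\eta(y)-\xi(y)$ has a supremum over $y<0$ at least as large as its supremum over $y\geq0$.

For the opposite regime, let $\rho_t\in[0,1]$ be any solution $\rho$ of
\begin{equation}\label{balance}
\max_{y\leq0}\Big\{h(y)-\rho y-\frac{y^2}{4\gamma t}\Big\}=\max_{y\geq0}\Big\{h(y)-\rho y-\frac{y^2}{4\gamma t}\Big\},
\end{equation}
and let $\ell_t$ be the common value. A solution exists because both sides are continuous and nonnegative, the left one vanishes at $\rho=0$, and the right one vanishes at $\rho=1$.

\begin{theo}\label{speed}
Let $\eta$ be arbitrary.
\begin{enumerate}
\item[(a)] If $p\leq p'$, then $X_t/t$ converges almost surely to a random variable $U$ with support $[\gamma(1-2p'),\gamma(1-2p)]$. For $\rho\in(p,p')$,
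\begin{equation}\label{law}
\P\big(U>\gamma(1-2\rho)\big)=\Phi(\rho),
\end{equation}
and $\Phi$ is real analytic and strictly increasing on $(p,p')$.
\item[(b)] If $p>p'$, then $\ell_t\to\infty$ and, almost surely,
\[
\frac{X_t}{t}=\gamma(1-2\rho_t)+O\big(\ell_t^{-1/3}\log\ell_t\big)\quad\text{as }t\to\infty .
\]
\end{enumerate}
\end{theo}

Thus $X_t/t$ converges almost surely if $p\leq p'$ or if $\rho_t$ converges, and diverges almost surely otherwise. The limit is random if and only if $p<p'$. For $q=0$ and $p<p'$ the limit law is that of \cite{CaPi}. For $q>0$, when the densities exist and $p<p'$, it is the law found in \cite{BuDo}, written in another form.

\subsection{Second class particles and characteristics}
Let
\[
P_t(y):=\frac{(y+\gamma t)^2}{4\gamma t},\qquad u(x,t):=\max_{y\in\R}\{h(y)-P_t(y-x)\},\qquad u(\cdot,0):=h .
\]
This is the Hopf--Lax formula: $\varrho=\partial_xu$ is the entropy solution of $\partial_t\varrho+\gamma\partial_x(\varrho(1-\varrho))=0$ with initial density $h'$. For $0\leq s<t$, let $A_{s,t}(x)$ be the set of maximizers of
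\[
y\mapsto u(y,s)-P_{t-s}(y-x).
\]
For $s>0$ and $z\in\R$ there is exactly one $x$ such that $A_{s,t}(x)$ meets both $(-\infty,z]$ and $[z,\infty)$; see Lemma \ref{flow}. We denote it by $\chi_{s,t}(z)$, and we set $\chi_{s,s}(z)=z$. The curve $t\mapsto\chi_{s,t}(z)$ is the generalized characteristic issued from $(z,s)$, in the sense of Dafermos \cite{Da}. It runs straight until it meets a shock, and then it moves with the shock.

\begin{theo}\label{track}
For each $k$ there is $C=C(k,q)$ such that, for all $\eta$ and all $s\geq2$,
\[
\P\Big(\sup_{t\geq s}\frac{|X_t-\chi_{s,t}(X_s)|}{t}>s^{-1/3}\log s\Big)\leq Cs^{-k}.
\]
\end{theo}

\begin{theo}\label{exponent}
Suppose that $p<p'$, and let $\mathcal I$ be the event $\{\gamma(1-2p')<U<\gamma(1-2p)\}$. Almost surely on $\mathcal I$ we have $X_t=Ut+O(t^{2/3}\log t)$. On the other hand,
\[
\lim_{t\to\infty}\P\big(\mathcal I\cap\{|X_t-Ut|\leq t^{2/3}/\log t\}\big)=0 .
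\]
\end{theo}

Any improvement of the exponent $1/3$ in Theorem \ref{track} would improve the upper bound in Theorem \ref{exponent}, by the same proof. So that exponent is optimal. For the stationary process the order $t^{2/3}$ is due to Bal\'azs and Sepp\"al\"ainen \cite{BaSe}.

\subsection{Joint law of the speeds in the multiclass process}
Let $\prec$ be a total order on $\ZZ$, where $i\prec j$ means that $i$ has priority over $j$. Particle $i$ starts at site $i$. The rate $1$ clock of a bond puts the particle of higher priority on the right, and the rate $q$ clock puts it on the left. Systems with several particles per class are covered by breaking ties arbitrarily. Particle $i$ moves as the second class particle of the configuration
\[
\eta_i(y):=\one\{i+y\preceq i\}.
\]
Let $\mathcal R$ be the set of $i$ such that $\eta_i$ satisfies $p\leq p'$, and let $U_i$ be the speed of $i\in\mathcal R$. The other particles are deterministic to first order, by Theorem \ref{speed}(b). For the usual order of $\ZZ$ the speeds form the ASEP speed process \cite{AgCoGh}, which we denote by $(V_i)_{i\in\ZZ}$.

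Consider the following insertion procedure. We maintain a row of labels, sorted by $\prec$ from left to right, each label carrying a value. The labels $0,1,-1,2,-2,\dots$ are inserted in this order, and label $i$ enters with the value $V_i$. A positive label enters at the right end and a negative one at the left end. It then moves to its place by interchanges with its neighbors. \emph{When labels $i<j$ are interchanged and $i$ carries the larger value, they exchange their values with probability $1-q$}, independently of everything else.

\begin{theo}\label{joint}
For any total order and any $i\in\mathcal R$, the value carried by $i$ converges almost surely to a limit $\widetilde V_i$, and
\[
(U_i)_{i\in\mathcal R}\eqd(\widetilde V_i)_{i\in\mathcal R}.
\]
\end{theo}

For finite permutations of the usual order, this amounts to the color-position symmetry of \cite{AmAnVa,BoBu} combined with \cite{AgCoGh}. The new point is the passage to arbitrary orders.

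\section{Proof of the Theorems}\label{proofs}

We first collect the tools, then prove Theorem \ref{track}, and deduce the other theorems from it. We say that an event depending on $s$ holds \emph{with overwhelming probability} (w.o.p.) if, for every $k$, it fails with probability at most $C(k,q)s^{-k}$. The intersection of polynomially many such events is again one. We write
\[
\Delta=\Delta(s):=s^{1/3}\log s .
\]
The jumps of $X$ are dominated by a Poisson process of rate $4$.

\subsection{Queues and duality}
Let $S$ be a walk with increments $S(y)-S(y-1)=\eta(y)-\xi(y)$, and put $M:=S+Q$. This is the $q$-soft maximum of \cite{BuDo}. We use three properties of the queue.
\begin{enumerate}
\item[(Q1)] $M\geq S$. The process $M$ increases by one at each unused service and is constant elsewhere. At an unused service, $Q(y)\leq K_y$.
\item[(Q2)] Lengthening the initial queue, or increasing $\xi$, makes $Q$ larger and the set of unused services smaller. Indeed, $k\mapsto k-\one\{K_y<k\}$ is nondecreasing.
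\item[(Q3)] Suppose that two queues see the same arrivals, services and marks, and that their lengths differ by one. They coalesce at the first service at which the mark equals the length of the shorter queue. Given the evolution of the shorter queue, each of its unused services fails to produce coalescence with probability $q$, independently, because the marks are geometric.
\end{enumerate}

Let $h_t(x)$ be $h(x)$ minus the net number of jumps from $x$ to $x+1$ up to time $t$, the second class particle being counted as a particle. Let $\xi_t$ be an independent ASEP with the jump directions reversed, started from $\one\{y\geq1\}$, and let $g_t(y)$ be its number of particles at sites $\leq y$. Both functions are interpolated linearly.

The next lemma is, in a different form, the duality and the fixed time formula of Bufetov and Dordzhiev \cite[Theorems 1.1 and 1.2]{BuDo}. We include a proof, which also covers $q=0$.

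\begin{lemm}\label{duality}
Let $\eta$ be any configuration, $h$ a height function for it, and $x\in\ZZ$. Take $\xi=\xi_t(\cdot-x)$ and $S(y)=h(y)-g_t(y-x)$. Then $h_t(x)\eqd M(\infty)$. If $\eta(z)=1$ and the second class particle starts at $z$, then
\[
\P(X_t>x)=\E W_z .
\]
\end{lemm}

\begin{proof}
Confine both processes to the sites of $(-L,L]$, so that the heights at $\pm L$ are fixed, and start the queue empty at $-L$. We claim that the two generators act in the same way on the law of $M(L)$, regarded as a function of $(\eta,\xi)$. Fix a bond $(y,y+1)$ and consider the Markov kernel from $M(y-1)$ to $M(y+1)$. If $\eta$ or $\xi$ is constant on the bond, a jump of the other one only interchanges a flat step of $S$ with a non-flat step, and the kernel does not change.

Otherwise, let $I$ be the identity kernel, $B_1$ the kernel of an up step followed by a down step, and $B_2$ that of a down step followed by an up step. Under $B_1$ and $B_2$, the value of $M$ increases with probability $q^{Q(y-1)}$ and $q^{Q(y-1)+1}$ respectively. Hence $B_2-I=q(B_1-I)$, and the last two rows of the following table agree.
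\[
\begin{array}{l|cccc}
(\eta;\xi)\text{ on the bond}&(10;10)&(01;01)&(10;01)&(01;10)\\\hline
\text{kernel}&I&I&B_1&B_2\\
\text{generator of }\eta&B_2-I&q(B_1-I)&I-B_1&q(I-B_2)\\
\text{generator of }\xi&q(B_1-I)&B_2-I&I-B_1&q(I-B_2)
\end{array}
\]
This proves the claim. The state spaces are finite, so $M(L)$ has the same law whether we evolve $\eta$ or $\xi$ for a time $t$. In the first case $S(y)=h_t(y)-(y-x)^+$ is nondecreasing up to $x$ and nonincreasing afterwards, so $M(L)=h_t(x)$.

Now remove the particle at $z$, and indicate this by a prime, so that $h'_t=h_t-\one\{\cdot\geq X_t\}$ on $\ZZ$. Then $\P(X_t\leq x)=\E[M(L)-M'(L)]$. Use the same marks for the two queues. If $z$ is an unused service of the unprimed one, then $Q'=Q$ and $M=M'+1$ from $z$ on. Otherwise $Q'(z)=Q(z)+1$ and $M(z)=M'(z)$, and $M-M'$ becomes $1$ if and when the queues coalesce. By (Q3), $\E[M(L)-M'(L)]=1-\E W_z$.

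Finally, almost surely for $L$ large, $h_t(x)$, $X_t$, $\xi_t$, $M(L)$ and $W_z$ agree with their infinite volume versions.
\end{proof}

\subsection{Characteristics of the Burgers equation}
The function $u(\cdot,s)$ has slopes in $[0,1]$, and $|u(\cdot,s)-h|\leq\gamma s$. For $s>0$ the function $u(y,s)+y^2/(4\gamma s)$ is convex, being a maximum of affine functions. Since $P_\tau'\in[0,1]$ only on $[-\gamma\tau,\gamma\tau]$, we have
\[
A_{s,t}(x)\subset[x-\gamma(t-s),x+\gamma(t-s)].
\]
By convexity of $P_1$ and the relation $P_t(y)=tP_1(y/t)$, the maximum that defines $A_{s,t}(x)$ equals $u(x,t)$. For the same reason, if $r<s<t$, $y\in A_{r,t}(x)$, and $(m,s)$ lies on the segment from $(y,r)$ to $(x,t)$, then
\begin{equation}\label{segment}
y\in A_{r,s}(m)\quad\text{and}\quad m\in A_{s,t}(x).
\end{equation}
Parts (i) and (ii) of the next lemma are classical \cite{Da}.

\begin{lemm}\label{flow}
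Let $0<s<t$, $\tau=t-s$ and $f=u(\cdot,s)$.
\begin{enumerate}
\item[(i)] The map $\chi_{s,t}$ is well defined, nondecreasing and $(t/s)$-Lipschitz, and $|\chi_{s,t}(z)-z|\leq\gamma\tau$.
\item[(ii)] $\chi_{s,t}\circ\chi_{r,s}=\chi_{r,t}$ for $0<r<s$.
\item[(iii)] If $x=\chi_{s,t}(z)+w$ with $w>0$, then
\[
\max_{y\geq z}\{f(y)-P_\tau(y-x)\}-\max_{y\leq z}\{f(y)-P_\tau(y-x)\}\geq\frac{sw^2}{8\gamma\tau t}.
\]
If $x=\chi_{s,t}(z)-w$, the same holds with the two maxima interchanged.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $x<x'$, $y\in A_{s,t}(x)$ and $y'\in A_{s,t}(x')$. Adding the two optimality inequalities gives $y\leq y'$. At $y$ the convex function $f(\cdot)+(\cdot)^2/(4\gamma s)$ is touched from above by a parabola. So it is differentiable there, with derivative $(yt/s-x+\gamma\tau)/(2\gamma\tau)$, and likewise at $y'$. Comparing the derivatives,
\begin{equation}\label{separate}
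y'-y\geq (s/t)(x'-x).
\end{equation}
Hence the convex hulls of the sets $A_{s,t}(x)$ are disjoint and ordered. They cover $\R$: since $A_{s,t}$ has a closed graph, $z$ belongs to the hull at $x=\sup\{x':\min A_{s,t}(x')\leq z\}$. This proves (i).

For (ii), let $x=\chi_{r,t}(z)$ and take $y^-\leq z\leq y^+$ in $A_{r,t}(x)$. The corresponding points $m^\pm$ of \eqref{segment} lie in $A_{s,t}(x)$ and equal $\chi_{r,s}(y^\pm)$. So they enclose $\chi_{r,s}(z)$.

For (iii), let $x_1=x-w/2$ and $y_1\in A_{s,t}(x_1)$. By \eqref{separate}, $y_1-z\geq sw/(2t)$. For $y\leq z$, the optimality of $y_1$ at $x_1$ gives
\[
[f(y_1)-P_\tau(y_1-x)]-[f(y)-P_\tau(y-x)]\geq\frac{(x-x_1)(y_1-y)}{2\gamma\tau}\geq\frac{sw^2}{8\gamma\tau t}.
\]
The other case is symmetric.
\end{proof}

\subsection{Uniform estimates for the height function}
Let $G_t(y)=P_t(y)$ for $|y|\leq\gamma t$, and $G_t(y)=y^+$ otherwise. If $f$ has slopes in $[0,1]$, then $f(y)-G_t(y-x)$ is nondecreasing for $y\leq x-\gamma t$ and nonincreasing for $y\geq x+\gamma t$. In particular, $P$ may be replaced by $G$ in the definition of $u$.

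We need concentration of $g_t$ around $G_t$ up to the edges of the fan. As in \cite{AgCoGh}, we use a comparison with a determinantal process. Let $\lambda_{n,\kappa}$ be the largest of $n$ positive points with joint density proportional to $\prod_{i<j}(\lambda_i-\lambda_j)^2\prod_i\lambda_i^{\kappa-n}e^{-\lambda_i}$. We quote three facts, in which $x\geq0$ is an integer.
\begin{itemize}
\item (Johansson \cite{Jo}.) If $q=0$, then $\P(g_t(-x)\geq n)=\P(\lambda_{n,n+x}\leq t)$ for $n\geq1$.
\item (Borodin and Olshanski \cite{BoOl}, main theorem and Section 3.5.) If $q>0$, there is a random set $Z\subset\{0,1,\dots\}$, the discrete Laguerre ensemble, such that for $n\geq1$ and $\zeta>0$,
\begin{equation}\label{BO}
\P(\min Z\geq n)=\P(\lambda_{n,n+x}\leq\gamma t),\qquad
\E\prod_{i\geq0}\frac1{1+\zeta q^{g_t(-x)+i}}=\E\prod_{j\in Z}\frac1{1+\zeta q^j}.
\end{equation}
\item (Ledoux and Rider \cite[Theorem 2]{LeRi}.) There are absolute constants $c,C>0$ such that, for $\kappa\geq n\geq1$ and $0<\eps\leq1$,
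\begin{equation}\label{LR}
\P(\lambda_{n,\kappa}\geq\mu(1+\eps))\leq Ce^{-cE},\qquad \P(\lambda_{n,\kappa}\leq\mu(1-\eps))\leq Ce^{-cE^2},
\end{equation}
where $\mu=(\sqrt n+\sqrt\kappa)^2$, $E=\min(a,a^{3/2}n^{-1/2})$ and $a=\eps\sqrt{n\kappa}$.
\end{itemize}

\begin{lemm}\label{step}
W.o.p., $g_s(y)=y^+$ for $|y|\geq\gamma s+s^{2/3}$, and $\sup_y|g_s(y)-G_s(y)|\leq\Delta$.
\end{lemm}

\begin{proof}
By particle-hole symmetry, $y\mapsto g_s(-y)+y$ has the law of $g_s$. So it is enough to consider $y\leq0$. Checking the four states of the bond $(y,y+1)$ shows that $\psi_t(y)=\E q^{g_t(y)}$ solves
\[
\partial_t\psi_t(y)=\psi_t(y+1)+q\psi_t(y-1)-(1+q)\psi_t(y).
\]
This is G\"artner's transform \cite{Ga}. Hence $\psi_s(y)=\E q^{(y+Y_s)^+}$, where $Y$ is a walk from $0$ that jumps right at rate $1$ and left at rate $q$. It follows that $\gamma\,\P(g_s(y)\geq1)\leq\P(Y_s>-y)$, which gives the first claim.

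Fix an integer $0\leq x\leq2s$ and put $\Gamma=G_s(-x)$. Let $m=\min Z$ at time $s$ if $q>0$, and $m=g_s(-x)$ if $q=0$. The function $\mu(n)=(\sqrt n+\sqrt{n+x})^2$ satisfies
\[
(\log\mu)'(n)=\frac1{\sqrt{n(n+x)}},\qquad \mu(\Gamma)\geq\gamma s,
\]
with equality if $\Gamma>0$. Write $\eps=\Delta/(10\sqrt{n(n+x)})$, and let $s$ be large. For $n=\lceil\Gamma+\Delta/4\rceil$ we get $\eps\leq1/2$ and $\gamma s\leq\mu(n)e^{-2\eps}\leq\mu(n)(1-\eps)$. If $\Gamma>\Delta/2$ and $n=\lfloor\Gamma-\Delta/4\rfloor$, then $n\geq\Delta/5$, so $\eps\leq 1/2$, and integration over $[n,n+\Delta/5]$ gives $\gamma s\geq\mu(n)(1+\eps)$. In both cases $a=\Delta/10$ and $n\leq s$, so $E\geq c(\log s)^{3/2}$. By \eqref{LR}, $|m-\Gamma|\leq\Delta/2$ w.o.p.

If $q>0$, take $\zeta=q^{-r}$ in \eqref{BO}. The product over $Z$ lies between $1-q^{m-r}/\gamma$ and $q^{r-m}$. The product over $i$ is at least a positive constant when $g_s(-x)\geq r$, and at most $1/2$ when $g_s(-x)\leq r$. The choices $r=\Gamma\pm2\Delta/3$ show that $|g_s(-x)-\Gamma|\leq2\Delta/3$ w.o.p. A union bound over $x$ and interpolation finish the proof.
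\end{proof}

\begin{lemm}\label{compare}
Consider the setting of Lemma \ref{duality} at a time $\tau\in[s^{2/3},s]$. Put $S^-=\max_{y<z}S(y)$ and $S^+=\max_{y\geq z}S(y)$. The following hold w.o.p.:
\[
0\leq M(\infty)-\max S\leq\Delta,\qquad W_z=1\ \text{ if }S^->S^++\Delta,\qquad W_z\leq q^\Delta\ \text{ if }S^+>S^-+2\Delta .
\]
Moreover, for every initial configuration, w.o.p.
\begin{equation}\label{height}
|h_s(y)-u(y,s)|\leq3\Delta\quad\text{for all }|y|\leq s^2 .
\end{equation}
\end{lemm}

\begin{proof}
By Lemma \ref{step}, w.o.p. the queue is empty to the left of $x-2s$ and there is no service to the right of $x+2s$. Also, w.o.p. all the marks in between are at most $\Delta$. By (Q1) we then have $M(y)\leq S(y)+\Delta$ at each unused service, and so
\[
0\leq M(y)-\max_{y'\leq y}S(y')\leq\Delta\quad\text{for all }y .
\]
If $S^->S^++\Delta$, an unused service $y\geq z$ would give $M(y)<S^-$, which is impossible. If $S^+>S^-+2\Delta$, there are $M(\infty)-M(z-1)>\Delta$ unused services in $[z,\infty)$. This proves the three claims.

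For $\tau=s$, Lemma \ref{step} gives $|\max S-u(x,s)|\leq\Delta+1$ w.o.p. Now \eqref{height} follows from Lemma \ref{duality}, a union bound and interpolation.
\end{proof}

\subsection{Proof of Theorem \ref{track}}
We may assume that $s$ is large. Put $w=w(s):=(s\log s)^{2/3}$. We first show that w.o.p.
\begin{equation}\label{onestep}
|X_t-\chi_{s,t}(X_s)|\leq3w\quad\text{for all }t\in[s,2s].
\end{equation}
W.o.p. the particle moves by at most $5s^{2/3}$ in each subinterval of $[s,2s]$ of length $s^{2/3}$. By Lemma \ref{flow}, $\chi_{s,t}(z)$ is $\gamma$-Lipschitz in $t$. So it suffices to prove the bound $2w$ for each fixed $t=s+\tau$ with $\tau\in[s^{2/3},s]$.

Condition on the process up to time $s$, on the event that \eqref{height} holds and that $z:=X_s$ satisfies $|z|\leq5s$. Let $x_0=\chi_{s,t}(z)$. We apply Lemma \ref{duality} to the configuration at time $s$, with duration $\tau$.

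Suppose first that $x:=x_0+w\leq z+\gamma\tau$. Then $z$ lies in $[x-\gamma\tau,x+\gamma\tau]\subset[-7s,7s]$. Both maxima in Lemma \ref{flow}(iii) are therefore attained in this interval, and they do not change if $P_\tau$ is replaced by $G_\tau$. The same is true with $h_s$ in place of $f$. By \eqref{height} and Lemma \ref{step}, w.o.p. these maxima are within $5\Delta$ of the maxima $S^\pm$ of the walk $S(y)=h_s(y)-g_\tau(y-\lfloor x\rfloor)$. Hence
\[
S^+-S^-\geq\frac{w^2}{16s}-10\Delta>2\Delta .
\]
By Lemmas \ref{compare} and \ref{duality}, $X_t\leq x_0+w$ w.o.p.

Suppose now that $x_0+w>z+\gamma\tau$, and take $x=\lfloor z+\gamma\tau+w\rfloor$. By Lemma \ref{step}, w.o.p. $\xi_\tau(\cdot-x)$ vanishes on $(-\infty,z]$. Then $z$ is an unused service and $W_z=0$. So $X_t\leq x\leq x_0+2w$ w.o.p.

The lower bound is obtained in the same way. If $x_0-w\geq z-\gamma\tau$, take $x=x_0-w$; w.o.p. $S^->S^++\Delta$, and so $W_z=1$. Otherwise take $x=\lceil z-\gamma\tau-w\rceil$; w.o.p. there is no service in $[z,\infty)$, and again $W_z=1$. This proves \eqref{onestep}.

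Let $s_j=2^js$. The failure probabilities are summable in $j$, so w.o.p. \eqref{onestep} holds at all the scales $s_j$. For $t\in[s_n,s_{n+1}]$, parts (i) and (ii) of Lemma \ref{flow} give
\begin{align*}
|X_t-\chi_{s,t}(X_s)|&\leq|X_t-\chi_{s_n,t}(X_{s_n})|+\sum_{j=1}^n\big|\chi_{s_j,t}(X_{s_j})-\chi_{s_j,t}\big(\chi_{s_{j-1},s_j}(X_{s_{j-1}})\big)\big|\\
&\leq3t\sum_{j\geq0}\frac{w(s_j)}{s_j}\leq Cts^{-1/3}(\log s)^{2/3}.
\end{align*}
The theorem follows. \qed

\medskip
By Borel--Cantelli, almost surely, for all large integers $s$,
\begin{equation}\label{as}
|X_s|\leq5s\quad\text{and}\quad|X_t-\chi_{s,t}(X_s)|\leq ts^{-1/3}\log s\ \text{ for all }t\geq s .
\end{equation}

\subsection{Proof of Theorem \ref{speed}: almost sure behavior}
We shall use the identity
\begin{equation}\label{expand}
P_\tau(y-x)=\frac{(y-z)^2}{4\gamma\tau}+\rho(y-z)+\gamma\tau\rho^2,\quad\text{where }x=z+\gamma\tau(1-2\rho).
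\end{equation}

We begin with (b). Suppose that $\rho_t\to\rho$ along a sequence of times tending to infinity. Since $p>p'$, either $\rho<p$ or $\rho>p'$, and in both cases $\sup_y\{h(y)-\rho y\}=\infty$. So $\ell_t\to\infty$ along this sequence, and by compactness $\ell_t\to\infty$.

The function maximized in \eqref{balance} is at most $|y|-y^2/(4\gamma t)$. Hence $\ell_t\leq\gamma t$, and there are maximizers $y^-\leq-\ell_t$ and $y^+\geq\ell_t$. By \eqref{expand} they belong to $A_{0,t}(x)$, where $x=\gamma(1-2\rho_t)t$. Take $s=\lfloor\ell_t/6\rfloor$. By \eqref{segment}, $A_{s,t}(x)$ contains points within $\gamma s$ of $y^-$ and of $y^+$. Therefore $\chi_{s,t}(z)=x$ for all $|z|\leq5s$, and (b) follows from \eqref{as}.

For (a) we need the asymptotic direction of a characteristic, and its stability.

\begin{lemm}\label{direction}
Let $p\leq p'$, $s>0$, $z\in\R$ and $f=u(\cdot,s)$. There is $\rho^*=\rho^*(s,z)\in[p,p']$ with the following property. If $f_k\leq f$, $f_k\to f$ pointwise, and $r_k\in[0,1]$ satisfy
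\[
\sup_{y\leq z}\{f_k(y)-r_ky\}=\sup_{y\geq z}\{f_k(y)-r_ky\},
\]
then $r_k\to\rho^*$. If $\rho^*\in(p,p')$, then $f(y)-\rho^*y$ has maximizers in both $(-\infty,z]$ and $[z,\infty)$.
\end{lemm}

\begin{proof}
Translate so that $z=0$, and put
\[
\Lambda^-(\rho)=\sup_{y\leq0}\{f(y)-\rho y\},\qquad\Lambda^+(\rho)=\sup_{y\geq0}\{f(y)-\rho y\}.
\]
The function $f$ has the same $p$ and $p'$ as $h$. So $\Lambda^+$ is nonincreasing, infinite for $\rho<p$, and continuous and attained for $\rho>p$. Likewise $\Lambda^-$ is nondecreasing, infinite for $\rho>p'$, and continuous and attained for $\rho<p'$. Let $\rho$ be a limit point of $r_k$. If $\rho>p$ then, along a subsequence,
\[
\Lambda^-(\rho)\leq\liminf_k\,\sup_{y\leq0}\{f_k(y)-r_ky\}\leq\lim_k\Lambda^+(r_k)=\Lambda^+(\rho)<\infty .
\]
With the symmetric argument, we find that
\begin{equation}\label{cond}
\rho\in[p,p'],\qquad\Lambda^-(\rho)\leq\Lambda^+(\rho)\text{ if }\rho>p,\qquad\Lambda^+(\rho)\leq\Lambda^-(\rho)\text{ if }\rho<p'.
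\end{equation}
It remains to see that at most one number satisfies \eqref{cond}. If $\rho<\tilde\rho$ both do, then
\[
\Lambda^+(\rho)\leq\Lambda^-(\rho)\leq\Lambda^-(\tilde\rho)\leq\Lambda^+(\tilde\rho)\leq\Lambda^+(\rho).
\]
The equality $\Lambda^+(\rho)=\Lambda^+(\tilde\rho)$ forces $\Lambda^+(\tilde\rho)$ to be attained at $0$, so all these numbers equal $f(0)$. Then the right derivative of $f$ at $0$ is at most $\rho$, and its left derivative is at least $\tilde\rho$. This is impossible, because $f$ plus a parabola is convex.
\end{proof}

Write $\chi_{s,s+\tau}(z)=z+\gamma\tau(1-2r)$. By \eqref{expand}, $r$ balances the two suprema for the function $f(y)-(y-z)^2/(4\gamma\tau)$. So the lemma gives
\[
\lim_{t\to\infty}\frac{\chi_{s,t}(z)}t=v(s,z):=\gamma\big(1-2\rho^*(s,z)\big).
\]
By \eqref{as}, the upper and lower limits of $X_t/t$ are both within $s^{-1/3}\log s$ of $v(s,X_s)$, for all large integers $s$. Hence $U=\lim X_t/t$ exists almost surely and lies in $[\gamma(1-2p'),\gamma(1-2p)]$. Moreover,
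\begin{equation}\label{close}
|U-v(s,X_s)|\leq s^{-1/3}\log s
\end{equation}
holds w.o.p., and almost surely for all large integers $s$.

\subsection{Proof of Theorem \ref{speed}: the law of the speed}\label{sec:law}
For $m,n\geq0$, let $\eta^{m,n}$ equal $\eta$ on $[-m,n]$, equal $1$ to the left of this interval, and equal $0$ to its right. Let $U^{m,n}$ be the speed for $\eta^{m,n}$, constructed with the same clocks. Let $\Phi_{m,n}$ be the function $\Phi$ for $\eta^{m,n}$. There is no arrival to the left of $-m$ and no service to the right of $n$. So $W_0$ depends on $\xi$ only through $[-m,n]$, and $\Phi_{m,n}$ is a polynomial of degree at most $m+n+1$.

By local equilibrium for the step \cite{AnVa,BeFo}, for $\rho\in(0,1)$ the configuration $\xi_t(\cdot-\lfloor\gamma(1-2\rho)t\rfloor)$ converges in law to the Bernoulli product measure of density $\rho$. Lemma \ref{duality} and the continuity of $\Phi_{m,n}$ then give
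\begin{equation}\label{finite}
\P\big(U^{m,n}>\gamma(1-2\rho)\big)=\Phi_{m,n}(\rho),\qquad\rho\in(0,1).
\end{equation}

\begin{lemm}\label{truncate}
If $p\leq p'$, then $U^{m,n}\to U$ in probability as $m,n\to\infty$.
\end{lemm}

\begin{proof}
Fix $s$. The height function of $\eta^{m,n}$ lies below $h$ and agrees with it on $[-m,n]$. So the corresponding solutions satisfy $u^{m,n}(\cdot,s)\leq u(\cdot,s)$ and converge pointwise to $u(\cdot,s)$. We claim that $v^{m,n}(s,z)\to v(s,z)$ for every $z$.

Take any sequence $m_k,n_k\to\infty$. Choose $\tau_k\geq k$ so large that the number $r_k$ which balances
\[
f_k(y)=u^{m_k,n_k}(y,s)-\frac{(y-z)^2}{4\gamma\tau_k}
\]
is within $1/k$ of the value of $\rho^*(s,z)$ for $\eta^{m_k,n_k}$. Lemma \ref{direction} for $\eta$ gives $r_k\to\rho^*(s,z)$, which proves the claim.

Almost surely, the two second class particles are at the same site at time $s$ when $m$ and $n$ are large. Since \eqref{close} holds w.o.p. uniformly in the configuration,
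\[
\limsup_{m,n\to\infty}\P\big(|U^{m,n}-U|>3s^{-1/3}\log s\big)\leq C/s .
\]
Now let $s\to\infty$.
\end{proof}

\begin{lemm}\label{increments}
Let $\xi$ be i.i.d. Bernoulli of parameter $\rho$, normalize $S(0)=0$, and put $b_y(\rho)=\E q^{(-S(y)-1)^+}$. Then
\[
0\leq\Phi_{m+1,n}-\Phi_{m,n}\leq b_{-m-1},\qquad0\leq\Phi_{m,n}-\Phi_{m,n+1}\leq b_n .
\]
\end{lemm}

\begin{proof}
At site $-m-1$ the queue of $\eta^{m,n}$ is empty, and that of $\eta^{m+1,n}$ has length $0$ or $1$. By (Q2) the second queue has the larger $W_0$, and the two values are equal unless the queues differ at $-1$. By (Q1), the shorter queue has at least $S(-1)-S(-m-1)\geq-S(-m-1)-1$ unused services in $[-m,-1]$. Now (Q3) gives the first bound.

Passing from $n$ to $n+1$ changes $W_0$ only if $n+1$ is an unused service, and then $W_0$ cannot increase. Such a service requires $K_{n+1}\geq Q(n)\geq-S(n)$.
\end{proof}

By Hoeffding's inequality, for each $\delta>0$ there are $c,C>0$ such that
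\begin{equation}\label{decay}
b_{-n}(\rho)\leq Ce^{-cn}\ \text{ for }\rho\leq p'-\delta,\qquad b_n(\rho)\leq Ce^{-cn}\ \text{ for }\rho\geq p+\delta .
\end{equation}
For $\rho<p'$, the proof of Lemma \ref{increments} and Borel--Cantelli show that $Q(-1)$ is eventually constant as the starting site tends to $-\infty$. So the queue is finite, and $\Phi_{m,n}(\rho)\to\Phi(\rho)$.

Let $J\subset(p,p')$ be a compact interval. The polynomial $\Phi_{n+1,n+1}-\Phi_{n,n}$ has degree at most $2n+3$ and is bounded by $Ce^{-cn}$ on $J$. By Bernstein's inequality it is bounded by $R^{2n+3}Ce^{-cn}$ inside the ellipse of parameter $R>1$ whose foci are the ends of $J$. Taking $R^2<e^c$, we see that $\Phi$ is real analytic on $(p,p')$. In particular it is continuous there, and \eqref{law} follows from \eqref{finite} and Lemma \ref{truncate}.

It remains to prove strict monotonicity, which also identifies the support. We use the following observation:
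\begin{equation}\label{positive}
\begin{gathered}
\text{if $\rho>0$ and $S(y)+K_y\to-\infty$ a.s. as $y\to+\infty$, then with positive probability}\\
S(y)+K_y\leq S(0)\text{ for all }y\geq1,\text{ and on this event }N_0=0 .
\end{gathered}
\end{equation}
Indeed, for some $n$ the inequalities with $y>n$ hold with positive probability. Setting $(\xi(y),K_y)=(1,0)$ on $[1,n]$ preserves them and ensures the others. That $N_0=0$ then follows from (Q1). In the same way, if $\rho<p'$, then with positive probability $S(y)+K_y\leq S(-1)$ for all $y\leq-1$, and on this event $Q(-1)=0$.

Given $p<\rho<\tilde\rho<p'$, couple the Bernoulli configurations so that $\xi\leq\tilde\xi$, and use the same marks. By (Q2), $W_0\leq\widetilde W_0$. Intersect the event just described on the left for $\rho$, the event \eqref{positive} for $\tilde\rho$, and the event $\{\xi(0)=0,\tilde\xi(0)=1\}$. These three events are independent and have positive probability. On their intersection $W_0=0$ and $\widetilde W_0=1$. Thus $\Phi(\rho)<\Phi(\tilde\rho)$. \qed

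\subsection{Proof of Theorem \ref{exponent}}
For $\rho\in(p,p')$ let $h^*(\rho)=\max_y\{h(y)-\rho y\}$. This maximum and its maximizers are bounded when $\rho$ stays in a compact subset of $(p,p')$. We have
\[
u(y,s)-\rho y=\max_{y_0}\big\{[h(y_0)-\rho y_0]+[\rho(y_0-y)-P_s(y_0-y)]\big\}.
\]
The second bracket is at most $-\gamma\rho(1-\rho)s$, with equality only for $y=y_0+\gamma(1-2\rho)s$. Therefore
\begin{equation}\label{legendre}
\max_y\{u(y,s)-\rho y\}=h^*(\rho)-\gamma\rho(1-\rho)s,
\end{equation}
and the maximizers are those of $h(y)-\rho y$, translated by $\gamma(1-2\rho)s$.

On $\mathcal I$, \eqref{close} shows that $\rho^*(s,X_s)$ eventually stays in a compact subset of $(p,p')$. By the last statement of Lemma \ref{direction}, $X_s$ lies between two such translated maximizers, so $X_s=v(s,X_s)s+O(1)$. Now \eqref{close} gives the upper bound at integer times. The Poisson bound on the jumps of $X$ extends it to all times.

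For the lower bound, write $z=X_s=\gamma(1-2\rho_0)s$ and $\eps_s=s^{-1/3}/\log s$. Since $X_s/s\to U$, it suffices to show that
\[
\P(\rho_0\in J,\ |U-z/s|\leq\eps_s)\to0
\]
for each compact interval $J\subset(p,p')$. Choose $\delta\leq1/2$ so that the $2\delta$-neighborhood of $J$ lies in $(p,p')$. By Poisson tail bounds for the number of rings on a bond, w.o.p. $|h_s(y)-h(y)|\leq|y|^{2/3}$ for all $|y|>s^2$. Condition on the process up to time $s$, on the event that this bound and \eqref{height} hold and that $\rho_0\in J$. The configuration seen from $z$ has the same $p$ and $p'$ as $\eta$. By the Markov property, the conditional law of $U$ is given by \eqref{law} for this configuration. Until the end of the proof, $\Phi$ and $b$ refer to it.

We have $u(z,s)\geq-P_s(-z)=\rho_0z-\gamma\rho_0(1-\rho_0)s$. Apply \eqref{legendre} with $\rho=\rho_0\mp\theta_n$, where $\theta_n=\delta\min(n/s,1)$, to get
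\[
u(z\pm n,s)-u(z,s)\leq C\pm\rho_0n-\theta_nn+\gamma s\theta_n^2\leq C\pm\rho_0n-\theta_nn/2 .
\]
Let $n_0=\lceil s^{2/3}\log s\rceil$. For $n\geq n_0$ we have $\theta_nn\geq\delta\Delta\log s$, and $\theta_nn=\delta n$ once $n\geq s$. Hence, for $s$ large,
\[
h_s(z\pm n)-h_s(z)\leq\pm\rho_0n-\theta_nn/3\quad\text{for all }n\geq n_0 .
\]
If $|\rho-\rho_0|\leq\eps_s/\gamma$, the walk at $\pm n$ thus has mean at most $-\theta_nn/4$. By Hoeffding's inequality,
\[
b_{\pm n}(\rho)\leq e^{-\theta_n^2n/32}+q^{\theta_nn/8-1}.
\]
Since $\theta_n^2n\geq\delta^2\min(n^3/s^2,n)$, the sum of these bounds over $n\geq n_0$ tends to $0$. By Lemma \ref{increments}, $|\Phi(\rho)-\Phi_{n_0,n_0}(\rho)|=o(1)$ uniformly for these $\rho$.

Finally, $\Phi_{n_0,n_0}(\rho)$ is the mean of a $[0,1]$-valued function of $2n_0+1$ Bernoulli variables. By Cauchy--Schwarz its derivative is at most $\sqrt{(2n_0+1)/(\rho(1-\rho))}$. The conditional probability that $|U-z/s|\leq\eps_s$ is therefore at most
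\[
\Phi(\rho_0+\eps_s/\gamma)-\Phi(\rho_0-\eps_s/\gamma)\leq C\eps_s\sqrt{n_0}+o(1),
\]
which tends to $0$. \qed

\subsection{Proof of Theorem \ref{joint}}
For $i<j$, let $T_{ij}$ be the Markov kernel on $\R^\ZZ$ that exchanges the coordinates $x_i$ and $x_j$ with probability $1-q$ if $x_i>x_j$, and does nothing otherwise. The following lemma is the basic step of color-position symmetry \cite{AmAnVa,BoBu}.

\begin{lemm}\label{exchange}
Let $i<j$ be consecutive in a total order, with $i$ first. Let a second order be obtained by interchanging them. The law of the vector of positions at time $t$ for the second order is the image under $T_{ij}$ of its law for the first.
\end{lemm}

\begin{proof}
Give $i$ and $j$ the same class. The resulting process is the same for both orders, and it ignores the clocks of a bond while $i$ and $j$ occupy its two ends. Condition on this process. Let $\sigma=1$ if the one of $i,j$ with higher priority is on the left, and $\sigma=2$ otherwise. Then $\sigma$ is frozen while the two particles are apart. While they are neighbors it is a Markov chain with generator $B-I$, where
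\[
B=\begin{pmatrix}0&1\\q&1-q\end{pmatrix}.
\]
It starts from $1$ for the first order, and from $2$ for the second. The second initial law is the image of the first under $B$, and $B$ commutes with $e^{\tau(B-I)}$. So the second law at time $t$ is also the image of the first under $B$. In terms of the positions of $i$ and $j$, this operation is $T_{ij}$.
\end{proof}

Complete the row of the insertion procedure by writing the labels not yet inserted on its two sides, in their usual order. At each moment the row then defines a total order on $\ZZ$ that is a finite permutation of the usual one, and each interchange is of the kind in Lemma \ref{exchange}. For all these orders every particle has a speed, by Theorem \ref{speed}. The kernel $T_{ij}$ commutes with scaling. It also preserves bounded continuous functions, because an exchange has no effect when $x_i=x_j$. Dividing by $t$ and letting $t\to\infty$, we conclude by induction that the values carried by the labels always have the law of the speeds for the current order.

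Once the labels of $[-m,n]$ have been inserted, particle $i\in[-m,n]$ sees the truncated configuration $\eta_i^{m+i,n-i}$ in the current order. For $i\in\mathcal R$ its speed converges in probability to $U_i$, by Lemma \ref{truncate}. So the values carried by any finite set of labels in $\mathcal R$ converge jointly in law to their speeds $U_i$.

It remains to prove that the value of $i\in\mathcal R$ converges almost surely. Fix $\rho\in(0,1)$, and consider the event that this value exceeds $\gamma(1-2\rho)$. By \eqref{finite}, its probability is $\Phi_{m+i,n-i}(\rho)$, computed for $\eta_i$. A later insertion from the right can only decrease the value, and one from the left can only increase it. So the probability that an insertion changes the indicator of the event equals the absolute change of $\Phi_{m+i,n-i}(\rho)$.

If $\rho<p'$, the upward changes are summable by Lemma \ref{increments} and \eqref{decay}. The downward changes are then summable as well, because probabilities lie in $[0,1]$. If $\rho>p$, the same holds with the roles reversed. As $p\leq p'$, this covers all $\rho$ except at most one. By Borel--Cantelli, almost surely the indicator is eventually constant for every $\rho$ in a countable dense set. The values lie in $[-\gamma,\gamma]$, so they converge. \qed

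\section{Computing the speed for some initial configurations}\label{examples}

\subsection{One particle ahead}
Let $\eta(y)=\one\{y\leq1\}$. There are no arrivals up to site $1$, so a service at $0$ or at $1$ is unused. Hence $\Phi(\rho)=\rho(\rho+q(1-\rho))$, which is the law found in \cite{BoBu} for this configuration.

\subsection{Shocks, and a configuration without a speed}
Suppose that, along a sequence of times, $h(ty)/t$ converges locally uniformly to the function equal to $d'y$ for $y\leq0$ and to $dy$ for $y\geq0$, where $d'<d$. Then $p>p'$. Dividing \eqref{balance} by $t$, its two sides converge to $\gamma((\rho-d')^+)^2$ and $\gamma((d-\rho)^+)^2$. So, along that sequence,
\[
\rho_t\to\frac{d+d'}2,\qquad\frac{\ell_t}t\to\frac{\gamma(d-d')^2}4,\qquad\frac{X_t}t\to\gamma(1-d-d')\ \text{ a.s.}
\]
In particular, the Rankine--Hugoniot speed is attained almost surely for every configuration with densities $d'<d$.

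Now leave the negative sites empty. On $(n!,(n+1)!]$ fill every site if $n$ is even, and every second site if $n$ is odd. Along $t=n!\sqrt n$, the ratio $X_t/t$ tends to $0$ for even $n$ and to $\gamma/2$ for odd $n$. So almost surely there is no speed.

\subsection{Atoms at the edges of the fan}
It was observed in \cite{CaPi,BuDo} that the edges may carry atoms. The following criterion does not depend on $q$. The one for the left edge follows by particle-hole symmetry.

\begin{prop}\label{atoms}
Let $p<p'$, and let $\xi$ be i.i.d. Bernoulli of parameter $p$. Then $\P(U=\gamma(1-2p))=\Phi(p)$. This number is positive if and only if $p>0$ and
\[
\sup_{n\geq1}\sum_{y=1}^n(\eta(y)-\xi(y))<\infty\quad\text{a.s.}
\]
\end{prop}

\begin{proof}
By Lemma \ref{increments} and \eqref{decay}, $\lim_m\Phi_{m,n}$ is continuous on $[0,p')$, and it decreases to $\Phi$ as $n\to\infty$. So $\Phi$ is upper semicontinuous. It is nondecreasing by (Q2), hence right continuous at $p$. Now \eqref{law} gives the first claim.

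If $p=0$, the origin is an unused service and $\Phi(p)=0$. Let $p>0$. The event $\{\sup_{y>0}S(y)<\infty\}$ has probability $0$ or $1$. In the first case $N_0=\infty$ by (Q1), and $\Phi(p)=0$.

In the second case, obtain $\xi'$ from $\xi$ by deleting the particle at $y\geq1$ with probability $(y+1)^{-2/3}$, independently. By Kakutani's theorem the laws of $\xi$ and $\xi'$ are equivalent, so the walk built from $\xi'$ is also bounded above on $y>0$. The number of deletions in $[1,y]$ is asymptotic to $3py^{1/3}$. Hence almost surely $S(y)\leq-py^{1/3}$ for large $y$, while $K_y=O(\log y)$. By \eqref{positive}, with positive probability $\xi(0)=1$ and $N_0=0$, and then $W_0=1$.
\end{proof}

For instance, suppose that $0<p<p'$ and
\[
h(y)=py-c\sqrt{2p(1-p)\,y\log\log y}+O(1)\quad\text{as }y\to+\infty .
\]
By the law of the iterated logarithm, the right edge carries an atom if $c>1$ and none if $c<1$.

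\section{Final comments}

The theorems settle the ballistic behavior for all deterministic initial data and hence, by conditioning, for all random initial data independent of the clocks. They do not settle the finer scales. We make no claim that the logarithms in Theorems \ref{track} and \ref{exponent} are sharp, nor the error term in Theorem \ref{speed}(b). Limit laws in the shock and equal density regimes are announced in \cite{BuDo}, together with a formula for a second and a third class particle in TASEP.

The deterministic part of the argument uses only the Hopf--Lax formula. The model enters through the duality and the estimates for the step, and both rely on nearest neighbor jumps. We have not treated the Hammersley process, which is also considered in \cite{CaPi}.

\end{document}
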